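\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\fm}{\mathfrak m}
\newcommand{\bc}{\mathbf c}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\xra}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title[Betti numbers of Frobenius powers]{A short proof of the stability of Betti numbers of Frobenius powers over general plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Miller, Rahmati, and R.G.\ on the minimal resolutions of the Frobenius powers of the maximal ideal over a very general hypersurface in three variables of even degree $d$ and odd characteristic $p$. The proof includes the existence of such hypersurfaces, which is due to Camphire. A Vandermonde determinant shows that there are no syzygies of low degree, a dimension count gives the Betti numbers, and the cross product gives the Pfaffian matrix factorization. The argument also replaces the hypothesis $p>d$ by the necessary condition $p^e\ge d-1$. The Hilbert-Kunz function and the regularity follow.
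\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$, let $f\in P=k[x,y,z]$ be a nonzero form of degree $d\ge 2$, and let $\fm$ be the homogeneous maximal ideal of $R=P/(f)$. For $q=p^e$ with $e\ge1$, write $\fm^{[q]}=(x^q,y^q,z^q)R$. Kustin and Ulrich \cite{KU} noticed that the periodic tail of the resolution of $R/\fm^{[q]}$ can be independent of $q$ up to a shift, and Kustin, Rahmati, and Vraciu \cite{KRV} computed these resolutions for $f=x^d+y^d+z^d$. For very general $f$ of even degree $d<p$, the graded Betti numbers were found by Miller, Rahmati, and R.G.\ \cite[Theorem A]{MRR}. Their theorem is the case $p>d$ of the following one; in that case every $q$ satisfies $q\ge d+1$.

\begin{thmA}
Let $p$ be odd and $d$ even, and let $f$ be a very general form of degree $d$. For every $q=p^e\ge d-1$, the minimal graded $R$-free resolution of $R/\fm^{[q]}$ is
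\[
\cdots \xra{\phi} R^{2d}(-b-d)\xra{\phi^\vee} R^{2d}(-b-1)\xra{\phi} R^{2d}(-b)\to R^3(-q)\to R\to 0,
\]
where $b=\frac12(3q+d-1)$. Here $\phi$ is an alternating matrix of linear forms of $P$ with $\Pf(\phi)=f$, and $\phi^\vee$ is its Pfaffian adjoint. The first four differentials thus have pure degrees
\[
q,\qquad \tfrac12(q+d-1),\qquad 1,\qquad d-1,
\]
and the last two repeat. For two such powers $q_0<q_1$, the graded Betti numbers in homological degrees at least $2$ agree after a shift by $\frac32(q_1-q_0)$.
\end{thmA}

Here \emph{very general} means that $\Delta_q(f)\neq0$ for all $q\ge d-1$, where $\Delta_q$ is a determinant in the coefficients of $f$; see Definition~\ref{def}. The next result shows that this countable intersection of Zariski open sets is nonempty. In particular, it has a point over every field of characteristic $p>d$.

\begin{thmB}
Let $p$ be odd and $d$ even, and set
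\[
f=\prod_{i=0}^{d/2-1}\bigl(z^2-\theta^{2i}xy\bigr),\qquad \theta\in k.
\]
Suppose that either
\begin{itemize}
\item[(a)] $\theta=1$ and $p\ge d-1$, or
\item[(b)] $\theta$ is transcendental over $\mathbb F_p$.
\end{itemize}
Then $\Delta_q(f)\ne0$ for every $q=p^e\ge d-1$.
\end{thmB}

We also recover Theorems B and C of \cite{MRR}.

\begin{thmC}
In the setting of Theorem A, if $q\ge d+1$ then
\[
\dim_k R/\fm^{[q]}=\tfrac34dq^2-\tfrac1{12}(d^3-d)
\qquad\text{and}\qquad
\reg (R/\fm^{[q]})=\tfrac12(3q+d-5).
\]
\end{thmC}

The earlier proof of Theorem A has two halves. In \cite{MRR}, inverse systems are used to resolve truncations of the linked ideal $(x^q,y^q,z^q):f$ and to find its generators when $f$ is \emph{link-$q$-compressed}. The resolution over $R$ then comes from the Buchsbaum-Eisenbud structure theorem, its dg algebra structure, linkage, and the Shamash construction. The existence of link-$q$-compressed forms is the main result of Camphire's thesis \cite{Cam}. He proves Theorem B(a) for $p>d$ by the method of \cite{KRV}, using a series of determinant, Pfaffian, and number-theoretic computations.

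We use neither half, and work with the module $M$ of relations on $x^q,y^q,z^q$ over $R$. The only condition needed is $M_{b-1}=0$. For the forms in Theorem B, a nonzero element of $M_{b-1}$ would give a polynomial in one variable with at most $d/2$ terms and $d/2$ prescribed roots, which a Vandermonde determinant rules out. When $M_{b-1}=0$, a count shows that $M$ has a linear presentation $\phi$ of size $2d$, and the cross products of the generators form the matrix $f\phi^{-1}$. This second step applies to every link-$q$-compressed $f$ with $p$ and $d$ of opposite parity, so it also gives the more precise statement \cite[Theorem 5.10]{MRR}. We do not treat the results of \cite{MRR} on socles for equal parities or in more variables.

Several ingredients have precedents. Buchweitz and Chen \cite{BC} studied the maximal rank of multiplication by $f$ modulo $(x^q,y^q,z^q)$, and proved it for elliptic curves by excluding syzygies of low degree. The module $M$, its multiplicity, and alternating presentations of it appear in \cite{KU}. Our count of generators is the standard one for Ulrich modules \cite{BHU}, and the passage from a matrix factorization to a periodic resolution is Eisenbud's \cite{Eis80}. On a smooth plane curve, Beauville \cite[Proposition 5.1]{Bea} obtains a linear Pfaffian presentation for any rank two bundle with canonical determinant and no sections. Buckley and Ko\v sir \cite[\S3]{BK} build its adjoint from wedge products of sections. We use their matrix, with a shorter verification that works for every $f$ and in every characteristic. The Vandermonde argument is the classical one behind Haj\'os's lemma on sparse polynomials and the BCH bound. None of these results is assumed below; we need only textbook facts on depth, Koszul complexes, Fitting ideals, and Pfaffians.

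Section~\ref{sec:link} translates the link-$q$-compressed condition into the vanishing of $M_{b-1}$. Theorem B is proved in Section~\ref{sec:conics}, and Theorems A and C in Section~\ref{sec:frob}. Section~\ref{sec:ex} has two examples concerning the hypotheses.

Throughout, a matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. For such a matrix $\phi$ of even size, $\Pf(\phi)^2=\det\phi$ and $\phi\phi^\vee=\phi^\vee\phi=\Pf(\phi)I$.

\section{Link-$q$-compressed polynomials}\label{sec:link}

In this section we express the condition of \cite{MRR} in terms of syzygies.

\begin{ntn}\label{ntn}
Unless stated otherwise, $p$ and $d$ have opposite parity and $q=p^e\ge d-1$. Set
\[
b=\tfrac12(3q+d-1),\qquad t=b-1-d=\tfrac12\bigl(3(q-1)-d\bigr),\qquad A=P/(x^q,y^q,z^q).
\]
Then $t\ge0$ and $b\le 2q$. Let $\bc$ be the column vector with entries $x^q,y^q,z^q$, and set
\[
M=\ker\bigl(R^3(-q)\xra{\bc^T}R\bigr).
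\]
No nonzero element of $R$ is killed by $\fm$. Hence $M_{b-1}=0$ implies $M_j=0$ for all $j<b$.
\end{ntn}

The monomial basis shows that the multiplication $A_i\times A_{3(q-1)-i}\to A_{3(q-1)}\cong k$ is a perfect pairing. In particular, $A_t$ and $A_{t+d}$ have the same dimension.

\begin{dfn}\label{def}
Let $\Delta_q(f)$ be the determinant of $f\colon A_t\to A_{t+d}$ in the monomial bases. It is a polynomial over $\mathbb F_p$ in the coefficients of $f$.

Following \cite[Definitions 2.3 and 2.9]{MRR}, call $f$ \emph{link-$q$-compressed} if the ideal $J=(x^q,y^q,z^q):_Pf$ satisfies $\dim_k(P/J)_i=\min\{\dim_kA_i,\dim_kA_{2t-i}\}$ for all $i$.
\end{dfn}

\begin{lem}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[(1)] $M_{b-1}=0$;
\item[(2)] $\Delta_q(f)\ne0$;
\item[(3)] $f$ is link-$q$-compressed.
\end{itemize}
\end{lem}

\begin{proof}
A monomial of degree $j<2q$ is divisible by at most one of $x^q,y^q,z^q$, so
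\[
0\to P^3_{j-q}\xra{\bc^T}P_j\to A_j\to0
\]
is exact. Multiplication by $f$ maps the sequence in degree $j-d$ to the one in degree $j$, and the snake lemma gives
\[
M_j\cong\ker(f\colon A_{j-d}\to A_j)\qquad\text{for } j<2q.
\]
Taking $j=b-1$ shows that (1) and (2) are equivalent.

The dimension of $(P/J)_i$ is the rank of $f\colon A_i\to A_{i+d}$, and $\dim_kA_{2t-i}=\dim_k A_{i+d}$. So (3) says that all these maps have maximal rank, which implies (2). Conversely, (1) makes them injective for $i\le t$. Their transposes, which are the maps with $i\ge t$, are then surjective.
\end{proof}

\section{Products of conics}\label{sec:conics}

Here $p$ is odd, $d=2D$, and $f$ is one of the forms in Theorem B.

\begin{proof}[Proof of Theorem B]
Set $r=b-1-q=\frac12(q+d-3)$, so that $r<q$. By Lemma~\ref{criterion}, we must show that if
\[
\alpha x^q+\beta y^q+\gamma z^q\in(f)\qquad\text{with }\alpha,\beta,\gamma\in P_r,
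\]
then $f$ divides $\alpha$, $\beta$, and $\gamma$.

Give $x,y,z$ the weights $1,-1,0$. As $f$ has weight $0$, we may assume that the three summands are homogeneous of one weight $w$. As $f$ is symmetric in $x$ and $y$, we may assume that $w\ge0$. Then $\beta$ has weight $w+q>r$, so $\beta=0$. If one of $\alpha,\gamma$ is zero, then $f$ divides the other, because $f$ is prime to $xz$.

Suppose that both are nonzero. Their weights are $w-q$ and $w$, so the integers
\[
m=r-(q-w)\qquad\text{and}\qquad n=r-w
\]
are nonnegative. Their sum is $2r-q=d-3$. A monomial of given degree and weight is determined by its exponent of $z$. In $\alpha$ these exponents lie among $m,m-2,\dots$, and in $\gamma$ they lie among $n,n-2,\dots$. Since $m<q$, the polynomial
\[
h(z)=\alpha(1,1,z)+z^q\gamma(1,1,z)
\]
is nonzero, and its exponents lie in the list
\[
m,\ m-2,\ \dots\ (\ge 0),\qquad q+n,\ q+n-2,\ \dots\ (\ge q).
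\]
Because $m+n=2D-3$ is odd, this list has $\lfloor m/2\rfloor+\lfloor n/2\rfloor+2=D$ members. Call them $e_1,\dots,e_D$ and write $h=\sum_j h_jz^{e_j}$. Note that $h$ is divisible by $f(1,1,z)$, and hence by $\prod_{i=0}^{D-1}(z-\theta^i)$.

In case (a), $(z-1)^D$ divides $h$. Applying $(z\frac{\partial}{\partial z})^i$ and setting $z=1$ gives
\[
\sum_j h_j\,e_j^{\,i}=0\qquad\text{for }0\le i<D.
\]
Modulo $p$, the $e_j$ are $m,m-2,\dots$ and $n,n-2,\dots$. These two progressions have opposite parities and lie between $0$ and $d-3<p$. So the $e_j$ are distinct in $k$.

In case (b), setting $z=\theta^i$ gives
\[
\sum_j h_j\,(\theta^{e_j})^i=0\qquad\text{for }0\le i<D,
\]
and the elements $\theta^{e_j}$ are distinct.

In both cases the $h_j$ solve an invertible Vandermonde system. Thus $h=0$, a contradiction.
\end{proof}

\begin{rmk}\label{general}
Case (b) over $\mathbb F_p(\theta)$ shows that each $\Delta_q$ is a nonzero polynomial for every odd $p$ and even $d$. A single form with coefficients in $k$ avoids the zeros of all the $\Delta_q$ if $p\ge d-1$ or if $k$ is not algebraic over $\mathbb F_p$. For the remaining fields we obtain such a form only after extending $k$.
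\end{rmk}

\section{Application to Frobenius powers}\label{sec:frob}

We return to Notation~\ref{ntn}, and assume in this section that $M_{b-1}=0$. The form $f$ may be reducible or nonreduced, and $p=2$ is allowed.

\medskip
\centerline{\bf Part 1: The syzygy module over $P$}
\medskip

\begin{prp}\label{linear}
There is a graded exact sequence
\[
0\to P^{2d}(-b-1)\xra{\phi}P^{2d}(-b)\to M\to0
\]
in which $\det\phi$ is a nonzero scalar multiple of $f^2$.
\end{prp}

\begin{proof}
In the exact sequence $0\to M\to R^3(-q)\to\fm^{[q]}\to0$, the middle term has depth $2$ and the right term has positive depth. Hence $M$ has depth $2$, and it has projective dimension $1$ over $P$ by the Auslander-Buchsbaum formula. Since $fM=0$, its minimal graded resolution is given by a square matrix $\phi$, say of size $n$.

The Fitting ideal $(\det\phi)$ depends only on $M$ and commutes with localization \cite[\S20.2]{Eis95}. Inverting $x$ makes $x^q$ a unit, so $M_x\cong R_x^2$, whose Fitting ideal is $f^2P_x$. The same holds for $y$. Thus $\det\phi/f^2$ is a unit in both $P_x$ and $P_y$, and so it is a nonzero scalar. The entries of $\phi$ lie in $(x,y,z)$, whence $n\le\deg\det\phi=2d$.

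On the other hand, $\dim_kR_j=dj-\frac12d(d-3)$ for $j\ge d-2$, and $b-q\ge d-1$. Therefore
\[
\dim_kM_b\ \ge\ 3\dim_kR_{b-q}-\dim_kR_b=d(2b-3q-d+3)=2d.
\]
As $M$ vanishes below degree $b$, a basis of $M_b$ is part of a minimal generating set. So $n=2d$ and all generators have degree $b$. The $2d$ columns of $\phi$ now have positive degrees with sum $\deg\det\phi=2d$, so they are all linear.
\end{proof}

\begin{prp}\label{pfaffian}
The matrix $\phi$ can be chosen to be alternating with $\Pf(\phi)=f$.
\end{prp}

\begin{proof}
The Koszul complex on $x^q,y^q,z^q$ over $R$ is
\[
0\to R\xra{\bc}R^3\xra{\bc\times-}R^3\xra{\bc^T}R\to 0,
\]
where $\times$ is the cross product. These three elements generate an ideal of grade $2$, so the complex is exact in homological degrees $2$ and $3$ \cite[Theorem 1.6.17]{BH}. For $u,u'\in M$ we have $\bc\times(u\times u')=(\bc\cdot u')u-(\bc\cdot u)u'=0$. Hence
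\[
u\times u'=\langle u,u'\rangle\,\bc
\]
for a unique $\langle u,u'\rangle\in R$. This defines an alternating bilinear form on $M$. For each $a\in R^3$, the vector $\bc\times a$ lies in $M$ and $u\times(\bc\times a)=(u\cdot a)\bc$. So $\langle u,\bc\times a\rangle=u\cdot a$, and therefore
\begin{equation}\label{nondeg}
\langle u,M\rangle=0\quad\text{implies}\quad u=0.
\end{equation}

Let $u_1,\dots,u_{2d}$ be the basis of $M_b$ presented by $\phi$. The elements $\langle u_i,u_j\rangle$ have degree $2(b-q)-q=d-1$. Since $R_{d-1}=P_{d-1}$, they form an alternating matrix $\Psi$ over $P$. The columns of $\phi$ are relations on the $u_j$, so $\Psi\phi\equiv0\pmod f$. Comparing degrees gives
\[
\Psi\phi=fC\qquad\text{for a matrix $C$ over $k$.}
\]
If a row vector $\lambda$ over $k$ satisfies $\lambda C=0$, then $\lambda\Psi=0$ because $\det\phi\ne0$. By \eqref{nondeg} this forces $\sum\lambda_iu_i=0$, that is, $\lambda=0$. So $C$ is invertible, and after replacing $\phi$ by $\phi C^{-1}$ we have $\phi=f\Psi^{-1}$.

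The inverse of an alternating matrix is alternating, since $(\Psi a)^T\Psi^{-1}(\Psi a)=a^T\Psi^Ta=0$ for every vector $a$. Thus $\phi$ is alternating. As $\Pf(\phi)^2=\det\phi$ is a nonzero scalar multiple of $f^2$, unique factorization gives $\Pf(\phi)=vf$ with $v\in k^\times$. Finally, replace $u_1$ by $vu_1$ and divide the first row and column of $\phi$ by $v$. This gives $\Pf(\phi)=f$.
\end{proof}

\medskip
\centerline{\bf Part 2: Resolutions over $R$}
\medskip

\begin{thm}\label{main}
Let $p$ and $d$ have opposite parity, let $q=p^e\ge d-1$, and let $f$ be link-$q$-compressed. The minimal graded $R$-free resolution of $R/\fm^{[q]}$ is
\[
\cdots \xra{\phi} R^{2d}(-b-d)\xra{\phi^\vee} R^{2d}(-b-1)\xra{\phi} R^{2d}(-b)\xra{\psi^T\phi^\vee} R^3(-q)\xra{\bc^T} R\to 0.
\]
Here $\phi$ is a linear alternating matrix over $P$ with $\Pf(\phi)=f$, the entries of $\phi^\vee$ have degree $d-1$, and $\psi$ is a $2d\times3$ matrix of forms of degree $\frac12(q-d+1)$.
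\end{thm}

\begin{proof}
By Lemma~\ref{criterion} we have $M_{b-1}=0$, so we may take $\phi$ as in Proposition~\ref{pfaffian}. Then $\phi\phi^\vee=\phi^\vee\phi=fI$. Lift the generators of $M$ to the columns of a $3\times2d$ matrix $U$ of forms of degree $b-q$ in $P$. Since $U\phi\equiv0\pmod f$, we can write $U\phi=f\psi^T$, where $\psi$ has entries of degree $b-q+1-d=\frac12(q-d+1)$. Multiplying by $\phi^\vee$ gives $U=\psi^T\phi^\vee$.

The sequence is exact at $R^3(-q)$ and at $R^{2d}(-b)$, because $U$ induces an isomorphism from the cokernel of $\phi$ onto $M$. If $\phi a=fa'$ for vectors $a,a'$ over $P$, then multiplying by $\phi^\vee$ gives $a=\phi^\vee a'$. The same holds with $\phi$ and $\phi^\vee$ exchanged, so the periodic part is exact too. All differentials have entries of positive degree, so the resolution is minimal.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B and Remark~\ref{general}, a very general $f$ has $\Delta_q(f)\ne0$ for every $q\ge d-1$. Lemma~\ref{criterion} and Theorem~\ref{main} then give the resolutions. In homological degrees at least $2$, the twists depend on $q$ only through $b$, and $b$ increases by $\frac32(q_1-q_0)$ from $q_0$ to $q_1$.
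\end{proof}

\medskip
\centerline{\bf Part 3: Regularity and the Hilbert-Kunz function}
\medskip

\begin{cor}\label{overP}
In the setting of Theorem~\ref{main}, let $q\ge d+1$. The minimal graded $P$-free resolution of $R/\fm^{[q]}$ has the form
\[
0\to P^{2d}(-b-1)\to
\begin{matrix}P^{2d}(-b)\\ \oplus\\ P^3(-q-d)\end{matrix}\to
\begin{matrix}P^3(-q)\\ \oplus\\ P(-d)\end{matrix}\to P\to 0,
\]
and the formulas of Theorem C hold.
\end{cor}

\begin{proof}
Forgetting the last coordinate identifies the syzygies of $(x^q,y^q,z^q,f)$ over $P$ with the preimage of $M$ in $P^3(-q)$. This preimage is the image of the matrix $[\,U\ \ fI\,]$. We have $Ua+fa'=0$ exactly when $a=\phi g$ and $a'=-\psi^Tg$ for some vector $g$, which is then unique. This gives the resolution. It is minimal because each twist is larger in absolute value than all those in the preceding homological degree.

Since $q+d\le b$, the regularity is $b-2$. The Hilbert series of $R/\fm^{[q]}$ is the polynomial $H(T)/(1-T)^3$, where
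\[
H(T)=1-3T^q-T^d+3T^{q+d}+2dT^b-2dT^{b+1}.
\]
As $H$ vanishes to order three at $T=1$, the length is the value of $-\frac16(T\frac{\partial}{\partial T})^3H$ at $T=1$. This value is
\[
\tfrac16\bigl[3q^3+d^3-3(q+d)^3+2d(3b^2+3b+1)\bigr].
\]
Substituting $3b^2+3b+1=\frac34(3q+d)^2+\frac14$ yields $\frac34dq^2-\frac1{12}(d^3-d)$.
\end{proof}

\section{Examples}\label{sec:ex}

We close by showing why two of the hypotheses are needed.

\begin{exa}
Let $p$ and $d$ have opposite parity, and suppose that $q<d-1$. For every $f$, the Koszul relation $(y^q,-x^q,0)$ is a nonzero element of $M$ of degree $2q<b$. So the resolution cannot have the form in Theorem A, and the bound $q\ge d-1$ is sharp.
\end{exa}

\begin{exa}
Take $p=3$, $d=6$, and $q=9$, so that $b=16$. For $f=(z^2-xy)^3=z^6-x^3y^3$, the identity
\[
x^6\cdot z^9-y^3z^3\cdot x^9=x^6z^3f
\]
gives a nonzero element of $M_{15}$. Thus a power of the conic need not be link-$q$-compressed when $p<d-1$. By contrast, over $\mathbb F_3(\theta)$ the sextic
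\[
(z^2-xy)(z^2-\theta^2xy)(z^2-\theta^4xy)
\]
is link-$q$-compressed for all $q=3^e\ge9$, by Theorem B(b). Its Frobenius powers have total Betti numbers $1,3,12,12,\dots$ for all these $q$.
\end{exa}

\end{document}
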